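\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\for}{\quad\mbox{for}\;\;}
\begin{document}
\baselineskip=18pt

\begin{center}{\Large\bf Isomorphisms of Central Simple Poisson Algebras:\\ A Short Proof and a Correction}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the classification of Xu's central simple Poisson algebras up to isomorphism. The criterion stated by Su and Xu in arXiv:math/0011086 is sufficient but not always necessary. We prove a corrected criterion for the whole family and determine exactly when the original one is valid.
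\end{abstract}

\section{Introduction}

A commutative associative algebra $\cA$ is a {\it Poisson algebra} if it carries a Lie bracket obeying the Leibniz rule
$$[u,vw]=[u,v]w+v[u,w]\for u,v,w\in\cA.\eqno(1.1)$$
It is {\it central simple} if the quotient of $(\cA,[\cdot,\cdot])$ by its center has a simple derived algebra. Isomorphisms are required to respect both operations.

Examples graded by finite-dimensional subspaces occur in the work of Kac [K], Osborn [O], and Osborn and Zhao [OZ]. Xu [X] built a larger family on polynomial rings over group algebras $\F[\Ga]$. Su and Xu [SX] put these algebras in normalized forms, which depend on integers $\ell_0,\ldots,\ell_7$, the group $\Ga$ and a skew-symmetric form $\phi$. Their main result, [SX, Theorem 3.1], says that two such algebras are isomorphic exactly when the integers agree and the pairs $(\Ga,\phi)$ are related through an explicit matrix group $G$. Su [S] later solved the harder isomorphism problem for the underlying Lie algebras when $\phi=0$ and $\ell_4=0$.

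Our purpose is to give a simpler proof of the Poisson classification for the whole family. The statement has to be corrected first. {\it As printed, the necessity part of} [SX, Theorem 3.1] {\it is false in general.} We show in Corollary 3.2 that it holds for given $\ell_0,\ldots,\ell_7$ if and only if
$$(\ell_0+\ell_2)(\ell_4+\ell_5)=0\quad\mbox{and}\quad(\ell_1+\ell_2+\ell_3)\ell_6=0.\eqno(1.2)$$
Our Theorem 3.1 has the same hypotheses and the same form as theirs, with certain shears added to $G$. For $\phi=0$ and $\ell_4=0$, these shears already appear in [S, Definition 3.5]. All our references to [SX] are to the arXiv text of November 2000. We have not seen the journal version. It may have been amended, since [S] quotes [SX] as giving the same criterion as its own, so we claim no priority for the corrected statement.

The necessity proof in [SX] computes the normalizer of $\F[\Ga]$, several sets of locally finite and locally nilpotent elements, and the ranks of certain modules. The proof in [S] estimates the locally finite elements and studies cyclic modules. None of this is needed here. Two eigenvalue equations single out a finite-dimensional space, modulo the centralizer of $\F[\Ga]$. The constant term of the bracket is an invariant alternating form on a subspace of it, and the matrix group is read off by linear algebra.

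We keep from [SX] the use of units, the description of the centralizer, and the construction of isomorphisms on generators by means of a character. All of these are proved again below. Constant terms of brackets were used to distinguish Poisson fields by Goodearl and Launois [GL, Section 5], whose invariants follow those of Alev and Dumas.

The field $\F$ has characteristic $0$. We use two standard facts about abelian groups: a torsion-free one can be totally ordered, and a homomorphism from a subgroup into a divisible group extends to the whole group.

Section 2 recalls the normalized forms and lists the brackets of convenient generators. Section 3 contains the theorem, its proof and the counterexamples.

\section{Normalized Forms}

The algebras of this section are those of [SX, Section 2].

Fix nonnegative integers $\vec\ell=(\ell_1,\ldots,\ell_7)$ with sum $n$, and an integer $\ell_0$ with $0\le\ell_0\le\ell_1$. Cut $I=\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_7$ of lengths $\ell_1,\ldots,\ell_7$, and let $I_0=\{1,\ldots,\ell_0\}\subset I_1$. Let $p\mapsto\bar p$ be the involution of $J=\{1,\ldots,2n\}$ with $\bar p=p+n$ for $p\in I$. Write $I_{i,j}=I_i\cup\cdots\cup I_j$, $J_i=I_i\cup\bar I_i$, $J_{i,j}=I_{i,j}\cup\bar I_{i,j}$, and
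$$Q=I_0\cup I_2,\quad L=J_4\cup I_{5,6},\quad X=J_{1,3}\cup L,\quad T=I_1\cup J_{3,4}\cup\bar I_5\cup J_{6,7}.\eqno(2.1)$$
A set used as a subscript denotes a row vector, with indices in the order $1,\bar1,2,\bar2,\ldots$. Let $\{1_{[p]}\}$ be the standard basis of $\F^J$, and regard $\F^X$ as a coordinate subspace. For $q\in I$ and $\al,\be\in\F^J$, put
$$\si_q=\si_{\bar q}=\left\{\begin{array}{ll}1_{[q]}&\mbox{if }q\in I_0,\\ 1_{[q]}+1_{[\bar q]}&\mbox{if }q\in I_{1,3}\setminus I_0,\\ 0&\mbox{if }q\in I_{4,7},\end{array}\right.\eqno(2.2)$$
$$\omega_q(\al,\be)=\al_q\be_{\bar q}-\al_{\bar q}\be_q,\qquad\mu_q(\al)=\omega_q(\al,\si_q).\eqno(2.3)$$

Let $\Ga=\Ga_0\oplus\Ga_1$, where $\Ga_0$ is a torsion-free abelian group and $\Ga_1$ is a subgroup of $\F^X$ containing all $\si_q$ and all $1_{[p]}$ with $p\in L$. The coordinates $\al_p$ of $\al\in\Ga$ are by definition those of its component in $\Ga_1$. Let $\phi:\Ga\times\Ga\to\F$ be a skew-symmetric biadditive form whose radical satisfies
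$$\si_p\in\Rad_\phi,\qquad\F1_{[p]}\cap\Rad_\phi\ne\{0\}\for p\in J_{1,3}.\eqno(2.4)$$
It is also assumed that no nonzero element of $\Ga_0$ is $\phi$-orthogonal to every $\be\in\Ga$ with $\be_{J_{1,3}}=0$. We need only the consequence
$$\Ga_0\cap\Rad_\phi=\{0\}.\eqno(2.5)$$

Let $\cR=\F[\Ga]$, with basis $\{x^\al\}$, and let $\cA=\cR[t_p\mid p\in T]$ be the polynomial ring. It is graded by the subspaces $\cA_\al=x^\al\F[t_p\mid p\in T]$. For $p\in J$, define commuting derivations by
$$\ptl_pu=\al_pu+\ptl u/\ptl t_p\for u\in\cA_\al,\eqno(2.6)$$
where the last term is omitted if $p\notin T$. The bracket of $u\in\cA_\al$ and $v\in\cA_\be$ is
$$[u,v]=\sum_{q\in I}x^{\si_q}(\ptl_qu\,\ptl_{\bar q}v-\ptl_{\bar q}u\,\ptl_qv)+\Big(\phi(\al,\be)-\sum_{q\in I_4}\omega_q(\al,\be)\Big)uv.\eqno(2.7)$$
This is the Poisson algebra denoted by ${\cal P}(\vec\ell,\Ga,{\cal J},\si,\phi)$ in [SX]. It is central simple by [X], a fact that we shall not use.

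We rename the variables and single out some units:
$$h_p=-t_{\bar p},\quad h_{\bar p}=t_p\quad(p\in I),\qquad y_q=x^{-\si_q}\quad(q\in I_{1,3}).\eqno(2.8)$$
Thus $h_p$ is defined exactly for $p\in\ol T=\bar I_1\cup J_{3,4}\cup I_5\cup J_{6,7}$. Formula (2.7) gives
$$[x^\al,x^\be]=\Big(\phi(\al,\be)+\sum_{q\in I_{1,3}}\omega_q(\al,\be)x^{\si_q}\Big)x^{\al+\be},\eqno(2.9)$$
$$[h_p,x^\al]=\al_px^{\si_p+\al},\eqno(2.10)$$
$$[h_p,h_{\bar p}]=x^{\si_p}\quad(p\in I_{3,4}\cup I_{6,7}),\qquad[h_p,h_r]=0\quad(r\ne\bar p).\eqno(2.11)$$
By (1.1), these relations determine the bracket. They include
$$[y_q,x^\al]=\mu_q(\al)x^\al,\qquad[y_q,y_r]=0,\qquad[y_q,h_p]=(\si_q)_p\in\F.\eqno(2.12)$$
In particular, $y_q$ commutes with all the $h_p$ if $q\in Q$, whereas $[y_q,h_{\bar q}]=1$ if $q\in I_{1,3}\setminus Q$.

\section{Isomorphism Classes}

From now on $\F$ is algebraically closed.

For $q\in I_{1,3}$, let $G_q$ consist of the invertible $2\times2$ matrices that fix the row $((\si_q)_q,(\si_q)_{\bar q})$ and, if $q\in I_1$, are lower triangular. For $q$ in $I_0$, $I_1\setminus I_0$ and $I_{2,3}$, these are respectively the matrices
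$$\begin{pmatrix}1&0\\ a&b\end{pmatrix},\quad\begin{pmatrix}b&0\\ 1-b&1\end{pmatrix},\quad\begin{pmatrix}a+b&a\\ 1-a-b&1-a\end{pmatrix}\qquad(a\in\F,\ b\in\F^\times).\eqno(3.1)$$
Let $\widetilde G$ be the set of linear automorphisms $\al\mapsto\al^*$ of $\F^X$ of the form
$$(\al^*_{\nu(q)},\al^*_{\ol{\nu(q)}})=(\al_q,\al_{\bar q})g_q\for q\in I_{1,3},\eqno(3.2)$$
$$\begin{aligned}
\al^*_{J_4}&=\al_{J_4}A_1+\al_{I_5}B+\mu_Q(\al)E_1,\\
\al^*_{I_5}&=\al_{I_5}A_2+\mu_Q(\al)E_2,\\
\al^*_{I_6}&=\al_{J_4}C+\al_{I_5}D+\al_{I_6}A_3+\mu_{I_{1,3}}(\al)E_3.
\end{aligned}\eqno(3.3)$$
Here $\nu$ is a permutation of $I_{1,3}$ preserving each of $I_0,I_1,I_2,I_3$, and $g_q\in G_q$. The matrix $A_1$ is symplectic for $\sum_{q\in I_4}\omega_q$, the matrices $A_2,A_3$ are invertible, and $B,C,D,E_1,E_2,E_3$ are arbitrary matrices of the appropriate sizes. The maps with $E_1,E_2,E_3$ all zero form the group $G$ of [SX, (3.14)], restricted to the space $\F^X\supset\Ga_1$.

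Let $\cA'$ be a second algebra of the kind described in Section 2. Objects attached to it carry a prime.
\vspace{0.4cm}

{\bf Theorem 3.1}. {\it The Poisson algebras $\cA$ and $\cA'$ are isomorphic if and only if $(\ell_0,\vec\ell)=(\ell'_0,\vec\ell')$ and there is a group isomorphism $\tau:\Ga\to\Ga'$ such that
$$\phi'(\tau\al,\tau\be)=\phi(\al,\be)\for\al,\be\in\Ga,\eqno(3.4)$$
$$\tau(\gamma+\al)=\tau_0(\gamma)+\tau_1(\al)+\tau_2(\al)\for\gamma\in\Ga_0,\ \al\in\Ga_1,\eqno(3.5)$$
with an isomorphism $\tau_0:\Ga_0\to\Ga'_0$, a homomorphism $\tau_1:\Ga_1\to\Ga'_0$, and a map $\tau_2\in\widetilde G$ satisfying $\tau_2(\Ga_1)=\Ga'_1$.}
\vspace{0.4cm}

Conditions (3.16) and (3.17) of [SX] are our (3.4), expanded by means of (3.5). So the only change to their statement is that $\widetilde G$ replaces $G$.
\vspace{0.4cm}

{\it Proof}. In both directions we write $\al^*_p=(\tau\al)_p$ for $\al\in\Ga$.
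\vspace{0.2cm}

``$\Longleftarrow$'' We construct an isomorphism $\theta:\cA'\to\cA$. Since $\mu_r(\si_q)=0$ for all $q,r\in I_{1,3}$, we have $\tau_2(\si_q)=\si'_{\nu(q)}$. Hence $\tau\si_q-\si'_{\nu(q)}$ lies in $\Ga'_0\cap\Rad_{\phi'}$, and $\tau\si_q=\si'_{\nu(q)}$ by (2.5). These $\si_q$ are independent over $\Z$ and $\F^\times$ is divisible, so there is a character $\chi:\Ga\to\F^\times$ with $\chi(\si_q)\det g_q=1$. By (2.9), (3.2) and (3.4), the rule $\theta({x'}^{\tau\al})=\chi(\al)x^\al$ defines a Poisson isomorphism $\cR'\to\cR$.

We next choose images $s_p$ for the $h'_p$, $p\in\ol T$. Imitating (3.2) and (3.3), put
$$(s_{\nu(q)},s_{\ol{\nu(q)}})=\chi(\si_q)(h_q,h_{\bar q})g_q\for q\in I_1\cup I_3,\eqno(3.6)$$
$$\begin{aligned}
s_{J_4}&=h_{J_4}A_1+h_{I_5}B+y_QE_1,\\
s_{I_5}&=h_{I_5}A_2+y_QE_2,\\
s_{I_6}&=h_{J_4}C+h_{I_5}D+h_{I_6}A_3+y_{I_{1,3}}E_3,
\end{aligned}\eqno(3.7)$$
and let $s_{\bar I_6}=h_{\bar I_6}(A_3^{\top})^{-1}$ and $s_{J_7}=h_{J_7}$. For $q\in I_1$ only the second entry of (3.6) is meant; it does not involve $h_q$, because $g_q$ is lower triangular.

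By (2.10) and (2.12), these images respect the relations (2.10) of $\cA'$. Consider (2.11). For $q\in I_3$,
$$[s_{\nu(q)},s_{\ol{\nu(q)}}]=\chi(\si_q)^2(\det g_q)x^{\si_q}=\theta({x'}^{\si'_{\nu(q)}}).$$
The entries of $h_{I_5}$ and $y_Q$ commute with all $h_p$ and $y_r$, the matrix $A_1$ is symplectic, and $[s_j,s_{\bar k}]=\delta_{jk}$ for $j,k\in I_6$. So all the relations (2.11) are respected, except that the brackets
$$c_{pk}=[s_p,s_k]\qquad(p\notin\bar I_6,\ k\in I_6)$$
may be nonzero. They are scalars by (2.11) and (2.12). Replace $s_p$ by
$$s_p+\sum_{k\in I_6}c_{pk}s_{\bar k}\quad\mbox{if }p\notin J_6,\qquad s_p+\frac12\sum_{k\in I_6}c_{pk}s_{\bar k}\quad\mbox{if }p\in I_6.\eqno(3.8)$$
This turns $c_{pk}$ into $c_{pk}-c_{pk}=0$ in the first case, and into $c_{pk}-\frac12c_{pk}+\frac12c_{kp}=0$ in the second. No other relation changes, since $s_{\bar k}$ commutes with $\cR$ and with every $s_p$ other than $s_k$. Thus $\theta(h'_p)=s_p$ defines a Poisson homomorphism. It is bijective, because the $s_p$ arise from the $h_p$ by an invertible linear substitution followed by the addition of elements of $\cR$.
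\vspace{0.4cm}

``$\Longrightarrow$'' Use the given isomorphism to identify $\cA'$ with $\cA$, so that one Poisson algebra has two presentations. We compare them in four claims.
\vspace{0.4cm}

{\bf Claim 1}. We have $\cR=\cR'$, and ${x'}^{\tau\al}=\chi(\al)x^\al$ for a character $\chi$ and an isomorphism $\tau:\Ga\to\Ga'$ satisfying (3.4). There is a bijection $\nu:I_{1,3}\to I'_{1,3}$ with $\tau\si_q=\si'_{\nu(q)}$, and (3.2) holds with invertible matrices $g_q$.
\vspace{0.2cm}

Order $\Ga$. The highest and lowest components of a product show that $\cA$ is a domain whose units are homogeneous. So the units are the nonzero multiples of the $x^\al$, and likewise of the ${x'}^{\al'}$. This gives $\cR=\cR'$, $\tau$ and $\chi$. For units $u,v$, the element $[u,v]/(uv)$ is unchanged when $u$ and $v$ are rescaled. Hence (2.9) yields
$$\phi(\al,\be)+\sum_{q\in I_{1,3}}\omega_q(\al,\be)x^{\si_q}=\phi'(\tau\al,\tau\be)+\sum_{r\in I'_{1,3}}\omega'_r(\tau\al,\tau\be){x'}^{\si'_r}.$$
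In each sum the exponents are distinct and nonzero, and no coefficient vanishes identically, by (2.4). Comparing terms gives (3.4), the bijection $\nu$, and
$$\omega_q(\al,\be)=\chi(\si_q)\,\omega'_{\nu(q)}(\tau\al,\tau\be).\eqno(3.9)$$
Take for $\tau\be$ a nonzero multiple of $1_{[\ol{\nu(q)}]}$, and then one of $1_{[\nu(q)]}$. This gives (3.2) for some matrix $g_q$, and then (3.9) says that $\chi(\si_q)\det g_q=1$.
\vspace{0.4cm}

Let $\cC=\{u\in\cA\mid[u,\cR]=0\}$, which is the same for both presentations. For $u\in\cA$ and $\be\in\Ga$, formula (2.7) reads
$$x^{-\be}[u,x^\be]=\sum_{q\in I_{1,3}}x^{\si_q}(\be_{\bar q}\ptl_qu-\be_q\ptl_{\bar q}u)+\Delta_\be u,\eqno(3.10)$$
where $\Delta_\be$ acts on $\cA_\al$ as $\phi(\al,\be)+\sum_{p\in L}\be_p\,\ptl/\ptl h_p$. For each $p\in J_{1,3}$, condition (2.4) provides $0\ne\be\in\F1_{[\bar p]}\cap\Rad_\phi$. For this $\be$, only one term survives:
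$$x^{-\be}[u,x^\be]=\pm\be_{\bar p}\,x^{\si_p}\ptl_pu.\eqno(3.11)$$

{\bf Claim 2}. Let $\Ga_3=\{\al\in\Rad_\phi\mid\al_{J_{1,3}}=0\}$. Then $\cC=\F[\Ga_3][h_p\mid p\in\bar I_6\cup J_7]$.
\vspace{0.2cm}

By (3.10) and (3.11), $\cC$ is the common kernel of the $\ptl_p$ $(p\in J_{1,3})$ and the $\Delta_\be$. Each of these acts on $\cA_\al$ as a scalar plus a locally nilpotent operator. Such a sum kills $u\ne0$ exactly when the scalar is zero and the locally nilpotent part kills $u$. The scalars all vanish exactly when $\al\in\Ga_3$. Since $\be$ can be any $1_{[p]}$ with $p\in L$, the locally nilpotent parts all kill $u$ exactly when $u$ involves no $h_p$ with $p\in X$. This proves the claim.
\vspace{0.4cm}

Write $\ve(u)$ for the constant term of $u\in\cA$, that is, the coefficient of $1$ in the basis of monomials $x^\al\prod h_p^{i_p}$. Define
$$V_0=\Span(y_{I_{1,3}},h_L),\qquad V_q=\Span\{h_p\mid p\in\{q,\bar q\}\cap\ol T\}\quad(q\in I_{1,3}),$$
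and let $V=V_0\oplus\bigoplus_qV_q$. By Claim 2, $V\cap\cC=\{0\}$.
\vspace{0.4cm}

{\bf Claim 3}. (a) An element $u$ lies in $V_0+\cC$ if and only if $[u,x^\be]\in\F x^\be$ for all $\be\in\Ga$.

(b) For $q\in I_{1,3}$, it lies in $V_q+\cC$ if and only if there are $c_q,c_{\bar q}\in\F$ such that $[u,x^\be]=(c_q\be_q+c_{\bar q}\be_{\bar q})x^{\si_q+\be}$ for all $\be\in\Ga$.
\vspace{0.2cm}

The conditions are necessary by (2.10) and (2.12). Suppose that $[u,x^\be]=\lambda(\be)x^\be$ with $\lambda(\be)\in\F$. By (3.11), both $\ptl_qu$ and $\ptl_{\bar q}u$ lie in $\F y_q$ for $q\in I_{1,3}$. Since $\ptl_qy_r=-\delta_{qr}y_q$, we may subtract a combination of the $y_r$ and assume that $\ptl_qu=0$ for all $q\in I_{1,3}$. Then also
$$\ptl_{\bar q}u=-\ptl_q\ptl_{\bar q}u=-\ptl_{\bar q}\ptl_qu=0.$$
Taking constant terms in (3.10) now gives $\lambda(\be)=\sum_{p\in L}c_p\be_p$, where $c_p=\ve(\ptl u/\ptl h_p)$. So $u-\sum_{p\in L}c_ph_p\in\cC$, which proves (a).

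Under the condition in (b), formula (3.11) gives $\ptl_{\bar p}u=\pm c_p$ for $p\in\{q,\bar q\}$. If $p\notin\ol T$, then $\ve(\ptl_{\bar p}u)=0$ by (2.6), so $c_p=0$. Subtracting $c_ph_p$ from $u$ for each $p\in\{q,\bar q\}\cap\ol T$ therefore leaves an element of $\cC$. This proves (b).
\vspace{0.4cm}

By Claim 1, the conditions in Claim 3 are the same in the two presentations, with $q$ corresponding to $\nu(q)$. Hence there is a unique linear isomorphism
$$V\to V',\quad v\mapsto\hat v,\qquad\mbox{with}\quad\hat v-v\in\cC,\eqno(3.12)$$
and it maps $V_0$ onto $V'_0$ and $V_q$ onto $V'_{\nu(q)}$. Let $W=\Span(y_{I_{1,3}},h_{J_4},h_{I_5})+\sum_{q\in I_{1,3}}V_q$, so that $V=W\oplus\Span(h_{I_6})$. Equip $W$ with the alternating form $\langle v,w\rangle=\ve([v,w])$.
\vspace{0.4cm}

{\bf Claim 4}. The map (3.12) carries $W$ onto $W'$ and preserves the forms on these spaces.
\vspace{0.2cm}

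For $v\in W$, the derivation $[v,\cdot]$ kills the $h_p$ with $p\in\bar I_6\cup J_7$, and multiplies each $x^\al$ with $\al\in\Ga_3$ by a scalar. By Claim 2, it acts diagonally on the monomial basis of $\cC$. So these derivations commute on $\cC$ and, as they kill $1$,
$$\ve([W,\cC])=0.\eqno(3.13)$$
The Lie center $\cZ$ of $\cC$ contains $h_{\bar k}$ for $k\in I_6$, and $[v,h_{\bar k}]$ is the coefficient of $h_k$ in $v\in V$. With (3.13), this gives $W=\{v\in V\mid1\notin[v,\cZ]\}$. Since $[\hat v,\cZ]=[v,\cZ]$, the image of $W$ is $W'$.

Put $a_k=h'_k$ and $b_k=h'_{\bar k}$ for $k\in I'_7$. By Claim 2 for the primed presentation, these elements and $\cZ$ generate $\cC$. Therefore
$$[c,d]=\sum_k\big([c,a_k][d,b_k]-[d,a_k][c,b_k]\big)\for c,d\in\cC,$$
because both sides are derivations in $c$ and in $d$, and they agree on generators. Now let $v,w\in W$, $c=\hat v-v$ and $d=\hat w-w$. The elements $\hat v,\hat w\in V'$ commute with all $a_k$ and $b_k$, so
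$$\begin{aligned}{}
[c,d]&=\sum_k\big([v,a_k][w,b_k]-[w,a_k][v,b_k]\big)\\
&=\sum_k\big([v,\,a_k[w,b_k]]-[w,\,a_k[v,b_k]]\big)\ \in\ [W,\cC].
\end{aligned}\eqno(3.14)$$
The second equality is a form of the familiar identity $da\wedge db=d(a\,db)$. It follows from (1.1), since $[v,\cdot]$ and $[w,\cdot]$ commute on $\cC$. Consequently
$$[\hat v,\hat w]-[v,w]=[v,d]-[w,c]+[c,d]\in[W,\cC],$$
and $\ve([\hat v,\hat w])=\ve([v,w])$ by (3.13). Finally, $[\hat v,\hat w]\in\cR$, and $\ve=\ve'$ on $\cR$ by Claim 1. This proves Claim 4.
\vspace{0.4cm}

It remains to read off the matrices. The dimension of $V_q$ is $1$, $0$ or $2$ according as $q$ lies in $I_1$, $I_2$ or $I_3$. Hence $\nu(I_i)=I'_i$ for $i=1,2,3$. For $q\in I_1$ we have $h'_{\ol{\nu(q)}}\in\F^\times h_{\bar q}+\cC$. Bracketing with $x^\al$ shows that $\al^*_{\ol{\nu(q)}}$ is a fixed nonzero multiple of $\al_{\bar q}$. Thus $g_q$ is lower triangular, and the choice $\al=\si_q$ shows that $\nu(I_0)=I'_0$. Since $\tau\si_q=\si'_{\nu(q)}$, we obtain $g_q\in G_q$ for all $q\in I_{1,3}$.

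By (2.11) and (2.12),
$$\begin{aligned}
W_4&:=\{v\in W\cap V_0\mid\langle v,V_q\rangle=0\mbox{ for all }q\in I_{1,3}\}=\Span(y_Q,h_{I_5},h_{J_4}),\\
W_5&:=\{v\in W_4\mid\langle v,W_4\rangle=0\}=\Span(y_Q,h_{I_5}).
\end{aligned}$$
Also $y'_{\nu(q)}\in\F^\times y_q$ and $\nu(Q)=Q'$. So, by Claim 4, the map (3.12) carries the flag
$$\Span(y_Q)\subset W_5\subset W_4\subset W\cap V_0\subset V_0\eqno(3.15)$$
onto its primed counterpart. The quotients $W_4/W_5$, $W_5/\Span(y_Q)$ and $V_0/(W\cap V_0)$ have bases $h_{J_4}$, $h_{I_5}$ and $h_{I_6}$, the first of them symplectic. Hence $\ell_i=\ell'_i$ for $i\le6$. The transcendence degree of $\cA$ over $\cR$ is $|T|=|T'|$, so $\ell_7=\ell'_7$ too.

For $p\in L$, let $s_p\in V_0$ be the preimage of $h'_p$ under (3.12). As the flag and the form are preserved, the $s_p$ have the shape (3.7), with $A_1$ symplectic and $A_2,A_3$ invertible. Since $[s_p,x^\al]=[h'_p,x^\al]=\al^*_px^\al$, bracketing (3.7) with $x^\al$ gives (3.3).

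We have shown that $\pi'\tau=\tau_2\pi$ for some $\tau_2\in\widetilde G$, where $\pi:\Ga\to\Ga_1$ and $\pi':\Ga'\to\Ga'_1$ are the projections. Comparing kernels and images, we get $\tau(\Ga_0)=\Ga'_0$ and $\tau_2(\Ga_1)=\Ga'_1$. So $\tau$ has the form (3.5).\hfill$\Box$
\vspace{0.4cm}

{\bf Corollary 3.2}. {\it Fix $(\ell_0,\vec\ell)$. The criterion of} [SX, Theorem 3.1], {\it that is, the criterion above with $G$ in place of $\widetilde G$, is always sufficient. It is necessary for all pairs of algebras with these parameters if and only if} (1.2) {\it holds.}
\vspace{0.4cm}

{\it Proof}. We have $G\subset\widetilde G$. Under (1.2) the matrices $E_1,E_2,E_3$ are empty, so $G=\widetilde G$.

If (1.2) fails, choose $(q,p)$ in $Q\times L$ or in $I_{1,3}\times I_6$. Then
$$\tau(\al)=\al+\tfrac12\mu_q(\al)1_{[p]}$$
defines an element of $\widetilde G$. Take $\Ga_0=\Ga'_0=\{0\}$, $\phi=0$, $\phi'=0$, $\Ga=\Z^X$ and $\Ga'=\tau(\Ga)$. A vector $\al\in\Z^X$ lies in $\Ga'$ exactly when $\mu_q(\al)$ is even. So $\Ga'$ contains every $\si_r$, the vectors $1_{[r]}$ for $r\in L$, and the vectors $2\cdot1_{[r]}$ for $r\in J_{1,3}$. Both sets of data therefore satisfy all the conditions of Section 2, and $\cA\cong\cA'$ by Theorem 3.1.

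On the other hand, every element of $G$ commutes with the coordinate projection of $\F^X$ onto $\F^{J_{1,3}}$. This projection maps $\Ga$ into itself, but sends $1_{[\bar q]}-\frac121_{[p]}\in\Ga'$ to $1_{[\bar q]}\notin\Ga'$. Hence no element of $G$ maps $\Ga$ onto $\Ga'$.\hfill$\Box$
\vspace{0.4cm}

A small case can be checked directly from (2.9) and (2.10). Let $\ell_2=\ell_5=1$, with the other $\ell_i$ zero, and let $\phi=0$, $\phi'=0$, $\Ga=\Z^3$ and $\Ga'=\tau(\Ga)$, where $\tau(a,b,c)=(a,b,c+\frac12(a-b))$. The isomorphism is
$${x'}^{\tau\al}\mapsto x^\al,\qquad t'_{\bar2}\mapsto t_{\bar2}-\tfrac12x^{(-1,-1,0)}.$$
It violates (3.92) and (3.109) of [SX], which rest on the incorrect identity (3.91) there. The point missed is that the units $y_q$ act diagonally on $\cR$, just as the variables $h_p$ with $p\in L$ do.

\vspace{0.7cm}

\noindent{\Large\bf References}

\begin{description}

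\item[{[GL]}] K. R. Goodearl and S. Launois, The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras, {\it Bull. Soc. Math. France} {\bf 139} (2011), 1--39; arXiv:0705.3486.

\item[{[K]}] V. G. Kac, A description of filtered Lie algebras whose associated graded Lie algebras are of Cartan types, {\it Math. USSR-Izv.} {\bf 8} (1974), 801--835.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.

\item[{[OZ]}] J. M. Osborn and K. Zhao, Generalized Poisson brackets and Lie algebras of type $H$ in characteristic 0, {\it Math. Z.} {\bf 230} (1999), 107--143.

\item[{[S]}] Y. Su, Poisson brackets and structure of nongraded Hamiltonian Lie algebras related to locally-finite derivations, {\it Canad. J. Math.} {\bf 55} (2003), 856--896; arXiv:math/0304073.

\item[{[SX]}] Y. Su and X. Xu, Central simple Poisson algebras, arXiv:math/0011086 (November 2000); journal version in {\it Sci. China Ser. A} {\bf 47} (2004), 245--263.

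\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23--58.

\end{description}
\end{document}
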